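\documentclass[a4paper,twocolumn]{article}
\usepackage[margin=1.9cm]{geometry}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Quantized Nonlinear Transport in an Interacting Atomic Fermi Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The response of a two-dimensional Fermi gas to two optical pulses measures the Euler characteristic $\chi$ of its Fermi sea. This quantization is spoiled by interactions, and by Berry curvature in a potential gradient. We remove both limitations by replacing one pulse with a static synthetic flux. Three reservoirs meet at a junction threaded by $\phi$ flux quanta. A pulse of area $\xi h$ acts on one reservoir, and atoms are counted in another. Within collisionless Landau--Boltzmann theory, and to first order in $\xi$, we prove that the flux changes the count by exactly $\xi\phi\chi$ in the limit of a long pulse. The Landau interaction may have any stable strength and may act throughout the gas. The result holds at finite flux and with Berry curvature. It is independent of the profiles of the pulse, the flux and the junction potential, provided an explicit geometric condition is met.
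\end{abstract}

A quantized transport coefficient is most useful when it survives imperfections and interactions. The quantum Hall effect owes this property to an energy gap. A metal has no gap, yet a ballistic wire still has a quantized conductance \cite{Landauer}, and this has also been seen with ultracold fermions \cite{Krinner}. The integer in a wire counts the connected pieces of the Fermi sea.

Kane extended this relation to two dimensions, where a second-order conductance measures the Euler characteristic of the Fermi sea \cite{Kane}. For a dispersion $E({\bf p})$ with nondegenerate critical points,
\begin{equation}
\chi=\sum_{\nabla E=0,\;E<\mu}{\rm sgn}\det\frac{\partial^2E}{\partial p_i\partial p_j}.
\end{equation}
By the Poincar\'e--Hopf theorem \cite{Milnor}, this is a winding number,
\begin{equation}
\chi=\frac1{2\pi}\oint d\theta. \label{winding}
\end{equation}
Here $\theta$ is the direction of the group velocity, and all sheets of the Fermi surface are traversed with the occupied states on the left. A particle pocket thus gives $+1$ and a hole pocket gives $-1$.

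Yang and Zhai turned Kane's effect into a two-pulse protocol for a trapped ideal gas \cite{YZ}. For a general dispersion it measures the local $\chi$ at short times, and their simulations with realistic pulses give about $0.95$ for $\chi=1$. Zhang showed that the response in a harmonic trap is stable under local deformations \cite{Zhang}. Two obstacles remain. First, Landau interactions change the response already at first order \cite{Kane}. Second, Yang and Li found that quantization fails when Berry curvature and a potential gradient are both present \cite{YL}. One can also obtain $\chi$ from Andreev transport along a Josephson junction \cite{Andreev}, or from three-point density correlations \cite{TK24,Daix}. These correlations are again modified by interactions \cite{TK26,PLM}, and Ref.~\cite{PLM} lists the survival of topological information in a Fermi liquid as an open question.

Here we give a protocol that overcomes both obstacles. The two-pulse effect exists only at finite frequency, where interactions screen the drive \cite{Kane}. We replace one pulse with a static flux, which gives a quantized response that persists at zero frequency.

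Parts of the mechanism are known. The closest earlier work is Ref.~\cite{local}. It found that the classical Hall response of a ballistic conductor, to first order in a local magnetic field, is quantized, with a value that depends on where the field acts. Ong related the weak-field Hall conductivity of a diffusive metal to the geometry of its Fermi surface \cite{Ong}. Landau parameters are known to cancel from steady-state kinetic equations \cite{PN} and from the quasistatic transverse conductivity \cite{Khoo}, and noninteracting leads restore the conductance of a Luttinger liquid \cite{leads}. Our contribution is to identify the local Hall integer with $\chi$ for a general band, and to prove this at finite flux and with Berry curvature. We also show that it is the limit of a pulse experiment in which the reservoirs themselves interact.

\textit{Experimental Scheme.} Consider a degenerate two-dimensional Fermi gas in a large box trap. Three optical walls run outward along the rays at angles $0$ and $\pm2\pi/3$, starting at a distance $\ell$ from the center. Their cores contain no states at the Fermi level. They separate reservoirs $1,2,3$, which open in the directions
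\begin{equation}
\alpha_1=\pi,\qquad\alpha_2=-\pi/3,\qquad\alpha_3=\pi/3.
\end{equation}
We call a large disc $J$ containing the wall tips the junction. The potential in $J$ need not be flat or symmetric.

The pulse is the potential $U(t)W_1({\bf r})$, with
\begin{equation}
U(t)=\frac{\xi h}{\tau}\,g(t/\tau).
\end{equation}
The envelope $g$ is smooth, is supported in $[0,1]$, and has unit integral. Atoms are counted with a weight $W_2({\bf r})$. Each $W_j$ is smooth and takes values in $[0,1]$. It equals one in reservoir $j$ and zero in the other two, and its shape in the interior of $J$ is arbitrary.

\textit{Step One.} Prepare equilibrium at chemical potential $\mu$ and apply the pulse. Count the atoms at $t=\tau$, and subtract the count without a pulse. Call the difference $N_0$.

\textit{Step Two.} Prepare equilibrium at the same $\mu$ with a static synthetic field $B({\bf r})$, confined to a central disc $D\subset J$. Its flux is $\int B\,d^2{\bf r}=h\phi$, where the synthetic charge is one and $\phi$ need not be an integer. Repeat the measurement and call the difference $N_\phi$.

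Our result is that, under conditions (A)--(C) below and to first order in $\xi$,
\begin{equation}
\boxed{\;\lim_{\tau\to\infty}\,(N_\phi-N_0)=\xi\,\phi\,\chi\;} \label{main}
\end{equation}
where $\chi$ belongs to the local Fermi sea in $D$. There is no expansion in the flux, the interaction or the Berry curvature. The box is taken to infinity before $\tau$.

\textit{Proof of the Scheme.} We work at zero temperature. Let $X=({\bf r},{\bf p})$, with ${\bf p}$ the kinetic momentum. Sums over spin components are implied, including in $\chi$. The smooth equilibrium quasiparticle energy $H(X)$ includes the dispersion, the external potential, the mean field and any orbital moment. With Berry curvature $\Omega({\bf p})$, the semiclassical equations of motion \cite{XCN} can be written as
\begin{equation}
\mathcal D\,\dot X^i=\Pi^{ij}\partial_jH,\qquad \mathcal D=1-B\Omega>0.
\end{equation}
The antisymmetric matrix $\Pi$ has the nonzero independent entries
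\begin{equation}
\Pi^{xp_x}=\Pi^{yp_y}=1,\quad\Pi^{xy}=\Omega,\quad\Pi^{p_xp_y}=B.
\end{equation}
Since $B$ depends only on ${\bf r}$ and $\Omega$ only on ${\bf p}$, we have $\partial_j\Pi^{ij}=0$. The motion therefore preserves the measure
\begin{equation}
dm=\delta(H-\mu)\,\mathcal D\,d^4X/h^2
\end{equation}
on the Fermi shell $H=\mu$. We take $\nabla_XH\neq0$ on the shell, with momenta and velocities bounded there. All trajectories below lie on this shell, and inner products and norms refer to $dm$. The derivative along the motion, $L=\dot X^i\partial_i$, is then anti-Hermitian.

Write the change of the distribution as $\delta(H-\mu)\,\nu$. It shifts the quasiparticle energy by $F\nu$, where the Landau operator $F$ is Hermitian and local in ${\bf r}$. The linearized collisionless equation \cite{PN} is
\begin{equation}
\partial_t\nu+L\big[(1+F)\nu+UW_1\big]=0, \label{kinetic}
\end{equation}
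and the change in the count is $N(t)=\langle W_2,\nu\rangle$. As the theory is local, the energies $H_\phi$ and $H_0$ with and without flux agree outside the support of $B$.

We impose three conditions, both with and without flux.

(A) \textit{Stability.} There are positive constants with $c\le1+F\le C$. The lower bound is Pomeranchuk stability, and $F$ need not be small.

(B) \textit{Wide reservoirs.} Outside $J$ and away from the walls, each reservoir is uniform. There the Landau function is bounded, the Fermi velocity is nonzero, and each velocity direction occurs on a zero-length part of the Fermi surface. Almost every trajectory that leaves $J$ either returns or eventually stays in the uniform region.

(C) \textit{Clear view.} Over $D$, the vector $\nabla_{\bf p}H_0$ does not vanish on or between the Fermi surfaces of $H_0$ and $H_\phi$. Denote its direction by $\theta(X)$. There is an angle $\beta\in(\pi/6,\pi/3)$ such that, for $X$ over $D$, the trajectory through $X$
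\begin{align}
&\text{ends in reservoir $j$ if }|\theta-\alpha_j|<\beta,\nonumber\\
&\text{comes from reservoir $j$ if }|\theta+\pi-\alpha_j|<\beta.\nonumber
\end{align}
Angles are taken modulo $2\pi$. A trajectory ends in a reservoir if it stays there at all late times, and comes from it if it stays there at all early times.

Condition (C) says nothing about trajectories aimed at a wall, whose motion may be chaotic. A simple sufficient inequality for (C) is Eq.~(\ref{angle}). The Appendix verifies the escape property in (B) for straight walls.

We first remove the interaction. Put $K=(1+F)^{-1}$ and $w=(1+F)\nu$. Equation (\ref{kinetic}) gives
\begin{equation}
K\partial_tw+Lw=-U\,LW_1 \label{w}
\end{equation}
and $\dot N=\langle LW_2,w+UW_1\rangle$. Both $LW_1$ and $LW_2$ are supported in $J$. A Laplace transform yields $z\hat N(z)=\mathcal G(z)\hat U(z)$, where
\begin{equation}
\mathcal G(z)=\big\langle LW_2,\;W_1-(zK+L)^{-1}LW_1\big\rangle. \label{Gz}
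\end{equation}
Let $\mathcal G^{\rm id}$ be the same expression with $K=1$ and the same $H$. Define $R=(z+L)^{-1}$ and
\begin{equation}
M=1-K=KF,\quad\psi=RLW_1,\quad\tilde\psi=R^\dagger LW_2.
\end{equation}
Using the resolvent identity twice, we obtain
\begin{align}
\mathcal G-\mathcal G^{\rm id}=&-z\langle\tilde\psi,M\psi\rangle\nonumber\\
&-z^2\langle\tilde\psi,M(zK+L)^{-1}M\psi\rangle. \label{resolvent}
\end{align}

The explicit factors of $z$ do not suffice to make this vanish. For $z\sim1/\tau$, the norms $\|\psi\|$ and $\|\tilde\psi\|$ grow as $\sqrt\tau$, and in one dimension a finite correction remains. In a wide reservoir, however, the atoms from the junction fan out. At a distant point they occupy only a short arc of the Fermi surface, so their mean field is weak. The Appendix proves that $\|F\psi\|=o(\sqrt\tau)$ and deduces
\begin{equation}
\lim_{\tau\to\infty}N(\tau)=\xi h\,G. \label{dc}
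\end{equation}
Here $G$ is the flux, in the measure $dm$, of trajectories that come from reservoir 1 and end in reservoir 2.

It remains to compare $G_\phi$ with $G_0$. Let $u=1$ on trajectories that come from reservoir 1 \textit{with} the flux, and $u=0$ otherwise. Let $\tilde u=1$ on trajectories that end in reservoir 2 \textit{without} the flux, and $\tilde u=0$ otherwise. Outside the support of $B$ the two motions coincide, so $u\tilde u$ is conserved there.

Consider the net outward flow of $u\tilde u$ through the boundary of $J$. A trajectory that leaves and returns contributes zero. Those that leave forever contribute $G_\phi$, and those that enter for the first time contribute $-G_0$. By conservation, we may evaluate this flow around the field instead. Choose a smooth $\zeta({\bf r})$ supported in $D$ and equal to one near the support of $B$. Then
\begin{equation}
G_\phi-G_0=-\int u\tilde u\,L\zeta\,dm. \label{difference}
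\end{equation}

The functions $u$ and $\tilde u$ may be very irregular, but condition (C) fixes one of them in every direction. Within $\beta$ of the following angles it gives:
\begin{center}
\begin{tabular}{c|cccccc}
$\theta$&$-\frac{2\pi}3$&$-\frac\pi3$&$0$&$\frac\pi3$&$\frac{2\pi}3$&$\pi$\\[2pt]\hline
$u$&$0$&&$1$&&$0$&\\
$\tilde u$&&$1$&&$0$&&$0$
\end{tabular}
\end{center}
Neighboring arcs overlap because $\beta>\pi/6$. Let $A(\theta)$ and $\tilde A(\theta)$ be smoothed indicator functions of $(-\pi/2,-\pi/6)$ and $(-\pi/6,\pi/6)$. Place their edges inside the overlaps, with $A+\tilde A=1$ across $-\pi/6$. The table shows that $u\tilde u$ vanishes unless $A+\tilde A=1$. It also gives $\tilde u=1$ on the support of $A$ and $u=1$ on the support of $\tilde A$. Hence, wherever $L\zeta\neq0$,
\begin{equation}
u\tilde u=A\,u+\tilde A\,\tilde u. \label{split}
\end{equation}
Moreover, $u=0$ at the edge near $-\pi/2$, and $\tilde u=0$ at the edge near $\pi/6$. Both equal one at the common edge. Throughout $D$ we therefore have
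\begin{equation}
uA'=-\sigma(\theta),\qquad\tilde u\tilde A'=\sigma(\theta),
\end{equation}
where $\sigma$ is a smooth bump near $-\pi/6$ with unit integral.

Insert Eq.~(\ref{split}) into Eq.~(\ref{difference}). Since $u$ is invariant under the motion with flux, $\int uL_\phi(A\zeta)\,dm_\phi=0$. Likewise $\int\tilde uL_0(\tilde A\zeta)\,dm_0=0$. These identities move the derivative from $\zeta$ onto $A$ and $\tilde A$, without differentiating $u$ or $\tilde u$. The result is
\begin{equation}
G_\phi-G_0=\mathcal J_0-\mathcal J_\phi,\quad
\mathcal J=\int\zeta\,\sigma(\theta)\,L\theta\,dm. \label{J}
\end{equation}
All dependence on the walls has dropped out. The quantity $\mathcal J$ is the rate at which velocities in $D$ turn through one fixed direction.

Let $n_\phi=\Theta(\mu-H_\phi)$, with $\Theta$ the step function. The factor $\mathcal D$ cancels between $L$ and $dm$, so
\begin{equation}
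\mathcal J_\phi=-\frac1{h^2}\int d^4X\,\zeta\,\sigma\,\partial_i\theta\;\Pi_\phi^{ij}\,\partial_jn_\phi. \label{Jn}
\end{equation}
We may replace $n_\phi$ by $n_0$ here. Indeed, $\theta$ is smooth wherever they differ. Integrating by parts, and using the antisymmetry of $\Pi$ and $\partial_j\Pi^{ij}=0$, we find that the change is proportional to
\begin{equation}
\int d^4X\,(n_\phi-n_0)\,\sigma\,\partial_i\theta\;\Pi_\phi^{ij}\,\partial_j\zeta.
\end{equation}
This vanishes because $n_\phi=n_0$ wherever $\zeta$ varies. Thus any density change caused by the field has no effect.

After this replacement, $\mathcal J_\phi$ and $\mathcal J_0$ differ only through the entry $\Pi^{p_xp_y}=B$. The potential gradient and the Berry curvature cancel identically, leaving
\begin{align}
G_\phi-G_0&=\int\frac{d^4X}{h^2}\,B\sigma\left[\frac{\partial\theta}{\partial p_x}\frac{\partial n_0}{\partial p_y}-\frac{\partial\theta}{\partial p_y}\frac{\partial n_0}{\partial p_x}\right]\nonumber\\
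&=\frac1{h^2}\int d^2{\bf r}\,B({\bf r})\oint\sigma(\theta)\,d\theta\nonumber\\
&=\frac{\phi\chi}{h}. \label{quantized}
\end{align}
The contour is the local Fermi surface of $H_0$, oriented as in Eq.~(\ref{winding}). Each winding of $\theta$ contributes one to $\oint\sigma\,d\theta$, and by (C) the winding number is constant over $D$. Equations (\ref{dc}) and (\ref{quantized}) prove Eq.~(\ref{main}).

As a check, take a uniform parabolic band of mass $m^*$. Then $L\theta=-B/m^*$ and $dm=m^*d\theta\,d^2{\bf r}/h^2$, so $\mathcal J_\phi=-\phi/h$ and $\mathcal J_0=0$. A positive field bends atoms from the left clockwise, toward reservoir 2. Holes bend the other way.

\textit{Practical Considerations.} Condition (C) leaves a finite angular tolerance. Let $D$ have radius $a<\ell$. Let each wall, including its slopes, lie in a half-strip of half-width $b$ that begins at distance $\ell$. Consider a trajectory through a point over $D$, followed forward or backward until it meets a wall. Suppose its speed is bounded below and its velocity stays within an angle $\gamma$ of the initial $\theta$. This angle includes the bending by the potential and the field, as well as the anomalous velocity.

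Seen from $D$, each wall lies within $\arctan[(a+b)/(\ell-a)]$ of its axis. That axis is $\pi/3$ away from the nearest $\alpha_j$. The trajectories required by (C) therefore miss the walls, for some $\beta>\pi/6$, whenever
\begin{equation}
\gamma+\arctan\frac{a+b}{\ell-a}<\frac\pi6. \label{angle}
\end{equation}
Within this range, changing the potential or the field profile gives no correction at all.

For a circular Fermi surface, a nearly uniform field in $D$ bends a trajectory by at most about $4|\phi|/(k_Fa)$. As an example, take $k_Fa=20$, $k_Fb=10$, $k_F\ell=150$ and $\phi=1$. The two terms in Eq.~(\ref{angle}) are then $0.20$ and $0.23$, leaving about $0.1$ radian for other deflections. A box of radius $5\ell$ holds about $10^5$ atoms per component. Floquet methods for creating local fluxes in optical lattices have been proposed \cite{solenoid}. The signal is $\xi\phi\chi$ atoms, so counting is more demanding than for the $\xi^2\chi$ signal of Ref.~\cite{YZ} at the same $\xi$.

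The outer boundary has no effect until the disturbance reaches it. Equation (\ref{w}) has the local energy density $\frac12wKw$ and current $\frac12\dot{\bf r}w^2$, each integrated over the local Fermi surface. By (A), disturbances travel no faster than $Cv_{\max}$, and this includes zero sound. The pulse should thus be long compared with the transit time of the junction, and short compared with that of the box.

For the ideal gas, Eq.~(\ref{quantized}) applies at each energy separately, which has two further consequences. First, suppose the conditions hold with the same $\chi$ for $|E-\mu|<\Delta$. Thermal deviations then come only from the energies outside this window, whose total weight is below $2e^{-\Delta/k_BT}$. Second, a constant bias $U$ drives the steady Landauer current $I=\int_\mu^{\mu+U}G(E)\,dE$, with $G$ computed in the biased potential. If (C) holds with the same $\chi$ over this range, then $I_\phi-I_0=\phi\chi U/h$ to all orders in both $U$ and $\phi$.

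Like Ref.~\cite{YZ}, our proof is semiclassical and neglects collisions. In particular, the field must be spread over many Fermi wavelengths, since a very thin tube gives a response periodic in $\phi$. We have proved the long-pulse limit, but have not determined the error at a given finite $\tau$.

\textit{Summary and Outlook.} One optical pulse and one static flux give a nonlinear response quantized by the Euler characteristic of the Fermi sea. The quantization survives Landau interactions of any stable strength, and Berry curvature in an inhomogeneous potential. The topology of the Fermi sea is therefore accessible to transport in an interacting Fermi liquid, without knowledge of its Landau parameters. Natural next steps are to include collisions and to compute quantum corrections for small junctions.

\section*{Appendix}

Here we prove Eq.~(\ref{dc}). Set $z=\lambda/\tau$ with ${\rm Re}\,\lambda=1$. Constants $C_i$ are independent of $\lambda$ and of large $\tau$. Let $X_s$ be the point reached from $X$ after time $s$. Integration along trajectories gives
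\begin{equation}
\psi=W_1-u_z,\quad u_z(X)=z\int_0^\infty e^{-zs}W_1(X_{-s})\,ds.
\end{equation}
Hence $|u_z|\le|\lambda|$ and $|\psi|\le2|\lambda|$.

Let $\Sigma$ be the set of outgoing points on the boundary of $J$, and $d\Gamma$ its flux measure, which is finite. For $Y\in\Sigma$, let $T(Y)\le\infty$ be the time until the trajectory returns to $J$. Outside $J$, the function $\psi$ is supported on the points $Y_s$ with $0<s<T(Y)$. There
\begin{equation}
dm=d\Gamma\,ds,\qquad\psi(Y_s)=e^{-zs}\psi(Y). \label{outside}
\end{equation}
The same reasoning applies to $\tilde\psi$ with time reversed, so
\begin{equation}
\|\psi\|,\;\|\tilde\psi\|\le C_1|\lambda|\sqrt\tau. \label{norms}
\end{equation}

We first take the limit of $\mathcal G^{\rm id}=\langle LW_2,u_z\rangle$, which is bounded by $C_2|\lambda|$. Integrating by parts and using $(z+L)\psi=LW_1$ gives $\mathcal G^{\rm id}=-z\langle W_2,\psi\rangle$. Let $\Sigma_2$ be the part of $\Sigma$ in reservoir 2, where $\psi=-u_z$. Equation (\ref{outside}) gives
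\begin{equation}
\mathcal G^{\rm id}=-z\int_JW_2\psi\,dm+\int_{\Sigma_2}(1-e^{-zT})\,u_z\,d\Gamma.
\end{equation}
As $\tau\to\infty$ at fixed $\lambda$, the first term vanishes, and so does the contribution from points with $T<\infty$. By Poincar\'e recurrence, almost every trajectory that leaves $J$ forever was also outside $J$ at all early times. On such a trajectory $u_z$ tends to one if it came from reservoir 1, and to zero otherwise. Dominated convergence gives $\mathcal G^{\rm id}\to G$.

Next we show that
\begin{equation}
\|F\psi\|\le|\lambda|\sqrt\tau\,\varepsilon(\tau),\qquad\varepsilon(\tau)\to0, \label{spread}
\end{equation}
with $\varepsilon$ independent of $\lambda$. Fix $\kappa>0$. By (B), there is a time $s_0$ by which every outgoing trajectory has either returned or entered the uniform region for good, apart from a set of flux less than $\kappa$. Up to time $s_0$, all of them stay within some radius $\rho_0$. Choose $\rho>\rho_0$ and write $\psi=\psi_1+\psi_2+\psi_3$. Here $\psi_1$ is the part in $|{\bf r}|\le\rho$, $\psi_2$ is the remaining part on the exceptional trajectories, and $\psi_3$ is the rest. Then
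\begin{equation}
\|\psi_1\|^2\le4|\lambda|^2m(|{\bf r}|\le\rho),\quad\|\psi_2\|^2\le2|\lambda|^2\kappa\tau.
\end{equation}

The part $\psi_3$ lies in the uniform region, on straight rays that start within radius $\rho_0$. At position ${\bf r}$, their velocities point within $\arcsin(\rho_0/\rho)$ of the direction of ${\bf r}$. Let $q(\rho)$ be the largest density of states carried by such a range of directions. No single direction carries weight, by (B), so compactness of the circle gives $q(\rho)\to0$ as $\rho\to\infty$. The Landau function is bounded, and the Cauchy--Schwarz inequality on each local Fermi surface gives $\|F\psi_3\|^2\le C_3\,q(\rho)\|\psi_3\|^2$. Since $F$ is a bounded operator,
\begin{equation}
\frac{\|F\psi\|^2}{|\lambda|^2\tau}\le C_4\left[\frac{m(|{\bf r}|\le\rho)}{\tau}+\kappa+q(\rho)\right].
\end{equation}
Taking $\tau\to\infty$, then $\rho\to\infty$, and then $\kappa\to0$ proves Eq.~(\ref{spread}).

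Because $L$ is anti-Hermitian and $K\ge1/C$, we have $\|(zK+L)^{-1}\|\le C\tau$. Also $\|M\psi\|\le\|F\psi\|/c$. Inserting these bounds and Eqs.~(\ref{norms}) and (\ref{spread}) into Eq.~(\ref{resolvent}) gives
\begin{equation}
|\mathcal G-\mathcal G^{\rm id}|\le C_5|\lambda|^4\varepsilon(\tau).
\end{equation}
Thus $\mathcal G(\lambda/\tau)\to G$, with a bound polynomial in $\lambda$. The inverse Laplace transform is
\begin{equation}
N(\tau)=\frac{\xi h}{2\pi i}\int_{1-i\infty}^{1+i\infty}\frac{d\lambda}{\lambda}\,e^\lambda\,\hat g(\lambda)\,\mathcal G(\lambda/\tau).
\end{equation}
Since $g$ is smooth and compactly supported, $\hat g$ decays faster than any power along this line. Dominated convergence gives $N(\tau)\to\xi hG\int_0^1g=\xi hG$, which is Eq.~(\ref{dc}).

Finally, we verify the escape property in (B) for a broad class of walls. Suppose that outside $J$ each wall is invariant along its length, and that $H$ has a strictly positive derivative into the wall throughout its slope. Suppose also that each component of the Fermi sea is bounded in the extended momentum plane. In a given reservoir, the forces from both walls have a positive component along the bisector. As ${\bf p}$ is bounded, a trajectory that never returns to $J$ receives a finite total impulse, and its momentum converges.

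Such a trajectory cannot alternate between the walls forever. Its limiting velocity would then be parallel to both walls, and hence zero. It cannot meet the same wall twice in succession either, because it leaves along a straight line. If it stays on one slope forever, the finite impulse forces it to approach the foot of the slope with vanishing normal velocity. Its conserved parallel momentum is then a critical value of $p_\parallel$ on the Fermi surface. By Sard's theorem these values have measure zero. So do the corresponding trajectories, since $p_\parallel$ and $H$ have independent gradients on the slope. Almost every trajectory therefore returns or ends in the uniform region. For bounded hole pockets, the same argument applies to attractive walls.

\end{document}
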